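\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{\Large Neither Public nor Private:\\ Overlapping Meetings in Collective Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A principal who cannot commit to honest reporting needs $k$ of $n$ agents to approve a project. She speaks once, by cheap talk, in meetings attended by subsets of the agents. We characterize what she can achieve across all meeting structures. For $k\ge3$ and small voting noise, the implementable outcomes are exactly those generated by obedient private recommendations that hold the launch probability constant, together with optimal proposal decisions. Meeting the agents in pairs attains all of them, and so do $n$ meetings that each omit one agent. The flexibility of private communication and the credibility of public communication are therefore available at the same time. The result extends to arbitrary finite games with a suitable fallback. Overlapping meetings can pass projects that public messaging cannot if and only if $1<k<n$. Under every such quota, they can pass a project that harms all but two agents with probability arbitrarily close to one.

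\medskip
\noindent\textbf{Keywords:} cheap talk, multiple audiences, $k$-majority voting, secret sharing.

\smallskip
\noindent\textbf{JEL Codes:} C72, D71, D82, D83.
\end{abstract}

\newpage

\section{Introduction}

A chair who seeks the approval of a committee chooses what to say, and also who is in the room when she says it. She may address the whole committee or see its members one at a time. She may also brief subcommittees, caucuses and working groups whose memberships overlap.

Since \citet{FG}, this choice has been viewed as a trade-off. Private messages are flexible, because each listener learns only what is meant for him. Public messages are credible, because the speaker cannot tell every listener what he would most like to hear. For committees that vote, \citet{DLX} show that the public regime is always the better of the two. These regimes, however, are two members of a large family. Which structure is best within the whole family, and what does it achieve?

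This paper has two main findings. First, with overlapping meetings the trade-off disappears. The chair can be held to a set of recommendation profiles as tightly as if she announced the profile in public, while each member learns nothing but his own recommendation. No structure can do more. Second, this can undo the protection that a supermajority rule is meant to provide.

A small example shows the idea. There are three members, and two votes are needed. The chair meets each pair and announces one bit. A member votes yes if the two bits he hears differ. Whatever she announces, the number of yes votes is zero or two, so she cannot collect a third vote by lying. She can select any pair of supporters. If she also flips all three bits with probability one half, a supporter learns nothing about who the other supporter is. A public announcement would give the first of these properties and private messages the second, but neither would give both.

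We work in the model of \citet{DLX}. A principal runs a test, decides whether to propose a project, and talks to $n$ agents, who then vote with small trembles under a quota $k$. We let her send one message to each group in an arbitrary family of groups. Her messages are simultaneous and unverifiable, and the agents do not speak.

Section~\ref{sec:general} contains the first finding. In any equilibrium, the agents' votes are obedient and all recommendation profiles in use give the same launch probability. Theorem~\ref{thm:main} shows that these conditions, with optimal proposal decisions, are also sufficient, as long as the launch probability is at least what two supporters would deliver. That proviso is automatic when $k\ge 3$ and trembles are small. Theorem~\ref{thm:linked} gives a necessary and sufficient connectivity condition for a structure to implement all such outcomes that are as safe as $k$ sure votes. Theorem~\ref{thm:games} extends the characterization to finite games with arbitrary payoffs and a suitable fallback. For instance, a sender who counts adopters comes within one adopter of what a trusted mediator could achieve.

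Section~\ref{sec:strict} contains the second finding. Suppose that two of the project's ex ante opponents gain whenever the principal wants it, and that each agent has some chance, however small, of being one of exactly $k$ winners. Theorem~\ref{thm:two} shows that the project then passes, for any $2\le k\le n-1$. The number two cannot be lowered. By Theorem~\ref{thm:strict}, public messaging passes everything that other structures can pass exactly when $k=1$ or $k=n$.

\subsection{Related Literature}

First, the paper belongs to the study of cheap talk with several audiences. \citet{FG} and \citet{GP} compare public and private messages, and the latter also combine them. \citet{Schnak} studies public advice to voters. \citet{Salcedo} shows that private messages can be informative when surplus supporters are worthless to the sender. The trembles in \citet{DLX}, the closest paper, remove that indifference. \citet{Habu} shows that a sender can gain by partitioning her audience. We allow all structures and characterize the resulting outcomes. Overlap is essential, since no partition or nested family satisfies the condition in Theorem~\ref{thm:linked}. The constant-payoff condition, and one step in the proof of Theorem~\ref{thm:strict}, follow \citet{LR}.

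Second, the paper relates to persuasion with commitment. Obedience is the condition of \citet{BM}. \citet{GalP} and \citet{BTXZ} use secret sharing to send private signals through shared channels. With commitment, private channels are optimal and overlap is an obstacle. Here overlap is the source of credibility. \citet{Chan} exploit uncertainty about the winning coalition, and \citet{BG} show that a committed sender can steer pivotal inference to secure approval under non-unanimous rules. Theorem~\ref{thm:two} also steers pivotal inference, but it must do so while every recommendation profile gives the same launch probability.

Third, \citet{Forges}, \citet{BP}, \citet{Gerardi} and, recently, \citet{Kuwahara} replace a mediator by several rounds of conversation among the players. In our setting one interested party speaks once and chooses all the randomness herself. The fallback in Theorem~\ref{thm:games} is similar to the punishments in \citet{BP} and \citet{ADGH}.

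Finally, our tools come from cryptography. Proposition~\ref{prop:cert} combines the conversion of replicated shares into the polynomial shares of \citet{Shamir}, due to \citet{CDI}, with a multiplication check of the kind used in distributed-verifier proofs \citep{ACF,DT}. Lemma~\ref{lem:pairs} uses pairwise consistency of views, as in \citet{IKOS}, and Theorem~\ref{thm:linked} uses the graph masking of \citet{Chaum}. We claim no novelty for these techniques. Our contribution is the equilibrium characterization and its consequences.

\section{Model}

\subsection{Setup}

We change only the messaging stage of \citet{DLX}. There are a principal (she) and $n\ge3$ agents (each he). A state $\theta\in[-1,1]$ is drawn from an atomless distribution. Launching a project gives the principal $u(\theta)$ and agent $i$ a payoff $v_i(\theta)$. These functions are bounded and measurable, and each takes both signs. Without a launch, the project yields zero to everyone.

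A \emph{test} maps the state to a random signal $s$ in a standard Borel space. Write $U=U(s):=\E[u\mid s]$ and $V_i=V_i(s):=\E[v_i\mid s]$. A \emph{meeting structure} is a commonly known family $\cH$ of nonempty subsets of $[n]$. The timing is as follows.

\begin{itemize}
\item \textbf{Learning stage.} The principal selects a test in public and sees its signal in private.
\item \textbf{Proposing stage.} She ends the game ($P=0$) or proposes the project ($P=1$) at a cost $c>0$.
\item \textbf{Messaging stage.} She sends a message $m_H\in\{0,1\}^{\mathbb N}$ to each meeting $H\in\cH$. Agent $i$ observes only his \emph{view} $(m_H)_{H\ni i}$.
\item \textbf{Voting stage.} The agents vote simultaneously, and the project is launched if at least $k$ accept. Independently, each agent's vote is replaced by a fair coin with probability $\epsilon\in(0,1)$.
\end{itemize}

A message can encode any countable list of symbols from finite alphabets. Messages that encode nothing are read as a fixed default list. Public messaging is $\cH=\{[n]\}$, and private messaging is the family of singletons. The family of all two-element sets is called \emph{pairwise meetings}. The family $\{[n]\setminus\{j\}:j\in[n]\}$ is called \emph{leave-one-out meetings}.

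\subsection{Strategies and Solution Concept}

Fix a test. The principal's strategy maps her signal to a random proposal decision and message profile. Agent $i$'s strategy maps his view to an intended acceptance probability $x_i$. He then accepts with probability $\hat x_i=(1-\epsilon)x_i+\epsilon/2$. All strategies are Borel measurable.

For $x\in[0,1]^n$, let $\Phi(x)$ be the launch probability. Let $\Lambda_i(x)>0$ be the probability that exactly $k-1$ agents other than $i$ accept, so that $i$ is pivotal. The function $\Phi$ is continuous and strictly increasing in each coordinate. Let $p_j$ be its value when $j$ coordinates are one and the others are zero. Agent $i$'s gain from accepting is the conditional expectation of $V_i\Lambda_i(x)$ given his view and the proposal.

As in \citet{DLX}, an equilibrium is a weak perfect Bayesian equilibrium of the game that follows the test. The principal acts optimally at almost every signal. Each agent acts optimally at every view, under beliefs that obey Bayes' rule almost surely and are otherwise unrestricted. Because $v_i$ takes both signs, any vote is optimal under some belief.\footnote{Our constructions have an agent reject when he detects a deviation. If the test has a signal with $V_i(s)\le0$, it is enough that he attributes the deviation to that signal.}

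An \emph{outcome} gives, for each state and up to null events, the probability of a proposal and the probability of a launch given a proposal. It is \emph{implementable} under $\cH$ if an equilibrium induces it. The outcome with no proposals is implementable exactly when $p_0U\le c$ almost surely, whatever the structure. We therefore consider only outcomes with $\Pr(P=1)>0$.

\section{The Superiority of Overlapping Meetings}
\label{sec:general}

\subsection{Implementable Outcomes}

We first describe behavior without reference to messages.

\begin{definition}[Obedient and Credible Plans]
A \emph{plan} draws, given the signal, a proposal decision $P$ and a recommendation profile $x\in[0,1]^n$. It is \emph{obedient} if, for each $i$ and almost surely on $\{P=1\}$,
\[
\E[V_i\Lambda_i(x)\mid x_i,P=1]\quad\text{is }\ge0\text{ when }x_i>0,\text{ and }\le0\text{ when }x_i<1 .
\]
It is \emph{credible at level $p$} if, almost surely, $\Phi(x)=p$ and $pU\ge c$ on $\{P=1\}$, and $pU\le c$ on $\{P=0\}$.
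\end{definition}

Obedience is the constraint of private persuasion, in which an agent conditions only on his own recommendation. Credibility is the constraint of public cheap talk, in which the principal can deviate only from one entire profile to another.

\begin{lemma}[Restriction Common to All Structures]
\label{lem:nec}
Every equilibrium under every meeting structure induces an obedient and credible plan.
\end{lemma}
\begin{proof}See Appendix~\ref{pf:nec}.\end{proof}

Each familiar regime adds a constraint. Public messaging requires obedience conditional on all of $x$. Private messaging lets the principal combine coordinates from different profiles. The next result removes both additions.

\begin{proposition}[Certified Private Recommendations]
\label{prop:cert}
Let $W\subseteq[0,1]^n$ be nonempty and compact. Under leave-one-out meetings, there are a Borel rule $\kappa$ assigning to each $x\in W$ a distribution over message profiles, and Borel maps $d_i$ from agent $i$'s views to $[0,1]\cup\{\bot\}$, with the following properties.
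\begin{enumerate}[label=(\roman*)]
\item Under $\kappa(x)$, we have $d_i=x_i$ for all $i$.
\item The distribution of agent $i$'s view under $\kappa(x)$ depends only on $x_i$.
\item For \emph{every} message profile, either $(d_1,\dots,d_n)\in W$, or all but at most two agents have $d_i=\bot$.
\end{enumerate}
If $W$ is finite, finitely many messages suffice, and every view with $d_i\ne\bot$ has positive probability under some $\kappa(x)$.
\end{proposition}
\begin{proof}See Appendix~\ref{pf:cert}.\end{proof}

The symbol $\bot$ means that the agent has caught the principal deviating. If she tries to leave $W$, she is caught with certainty by all but two agents.

The idea is to describe $W$ by quadratic equations over a finite field. The principal splits a solution into $n$ random summands and announces one in each meeting. Whatever she announces, the summands define a line whose point at $0$ is their sum. Agent $i$ can compute the point at $i$, which does not depend on the summand he missed. Along a line, each equation becomes a polynomial of degree at most two, and agent $i$ tests an identity for this polynomial at his own point. An identity of degree two that holds at three points holds everywhere. So if three agents are satisfied, then all are, and the sum is a solution.

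Pairwise meetings can imitate this structure, and every other one.

\begin{lemma}[Pairs Imitate Every Structure]
\label{lem:pairs}
Given any test, an outcome that is implementable under some meeting structure is implementable under pairwise meetings.
\end{lemma}
\begin{proof}See Appendix~\ref{pf:pairs}.\end{proof}

\begin{theorem}[No Trade-off Between Flexibility and Credibility]
\label{thm:main}
Fix a test and an outcome whose launch probability given a proposal is a constant $p\ge p_2$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The outcome is implementable under some meeting structure.
\item It is induced by an obedient and credible plan.
\item It is implementable under leave-one-out meetings.
\item It is implementable under pairwise meetings.
\end{enumerate}
If $k\ge3$ and $n\epsilon\sup u\le2c$, the four statements are equivalent for every outcome.
\end{theorem}
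\begin{proof}See Appendix~\ref{pf:main}.\end{proof}

For $p<p_2$, Lemmas~\ref{lem:nec} and~\ref{lem:pairs} still apply, but we do not claim that (b) is sufficient. Since the comparisons hold test by test, they also hold when the test is chosen optimally.

\begin{corollary}[Optimal Structure]
For every $k$ and $\epsilon$, no meeting structure gives the principal a higher supremum payoff, over tests and equilibria, than pairwise meetings. If $k\ge3$ and $n\epsilon\sup u\le2c$, the same is true of leave-one-out meetings.
\end{corollary}

Obedience and credibility survive when the test is replaced by one that reveals only $(P,x)$. For fixed $p$, both are then linear constraints on the joint distribution of $(\theta,P,x)$. Under the last condition of Theorem~\ref{thm:main}, the joint choice of test, structure and equilibrium is thus a one-parameter family of (infinite-dimensional) linear programs.

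\subsection{Which Meetings Are Needed}

We next ask which other structures do equally well on outcomes that are at least as safe as $k$ sure votes.

\begin{definition}[$k$-Linked Structure]
For $i\notin B\subseteq[n]$, join two members of $B$ if they share a meeting that $i$ does not attend. The set $B$ is \emph{linked without $i$} if the resulting graph is connected. A structure is \emph{$k$-linked} if every set of $k$ agents is linked without each agent outside it.
\end{definition}

\begin{theorem}[Universal Structures]
\label{thm:linked}
Let $2\le k\le n-1$ and $\epsilon\in(0,1)$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For all payoffs, priors, costs and tests, $\cH$ implements every outcome with launch probability at least $p_k$ that is implementable under some structure.
\item $\cH$ is $k$-linked.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{pf:linked}.\end{proof}

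If the condition fails, some agent attends every meeting that connects two factions. The principal can then tell the factions incompatible stories unless that agent knows which faction she is relying on, and knowing this may turn him against her.

A network of two-person meetings is $k$-linked exactly when it remains connected after any $n-k$ agents are removed. Higher quotas therefore need fewer meetings, and for $k=n-1$ a ring is enough. A structure whose meetings are pairwise nested or disjoint is never $k$-linked. In such a structure, a set linked without $i$ lies in a single meeting that omits $i$. Applying this to two $k$-subsets of a set of $k+1$ agents gives two meetings that intersect and are not nested.

\subsection{Beyond Voting}

Proposition~\ref{prop:cert} does not refer to payoffs. In this subsection only, let the sender have finitely many types $s$, each of positive probability. Receiver $i$ has a finite action set $A_i$, and the payoffs $U(s,a)$ and $V_i(s,a)$ are arbitrary. There are no proposal stage and no trembles, and each meeting has a finite message set, which we may choose.

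A \emph{finite plan} draws, given $s$, a profile $x$ of mixed actions. The set $W$ of profiles that it uses is finite. The plan is \emph{obedient} if each $x_i$ is a best reply conditional on $x_i$. It is \emph{credible} if each type $s$ uses only profiles that attain $\bar U(s):=\max_{x\in W}U(s,x)$.

A \emph{fallback} is a profile $x^0$ in which each $x_i^0$ is a best reply to $x^0_{-i}$ under some belief about $s$. Babbling equilibria are examples. A fallback \emph{deters} the sender if $U(s,y)\le\bar U(s)$ for all $s$ and all profiles $y$ that differ from $x^0$ in at most two coordinates.

\begin{theorem}[General Games]
\label{thm:games}
Every equilibrium under every meeting structure induces an obedient and credible finite plan. Conversely, every obedient and credible finite plan that has a deterring fallback is induced by an equilibrium under leave-one-out meetings. If the beliefs supporting the fallback coincide, this equilibrium can be taken to be sequential.
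\end{theorem}
\begin{proof}See Appendix~\ref{pf:games}.\end{proof}

The fallback condition is mild when no single receiver matters much. Suppose the sender's payoff does not depend on $s$, and one receiver can change it by at most $\Delta$. Then every obedient finite plan with a constant payoff at least $2\Delta$ above that of a babbling equilibrium is implementable. No structure can therefore beat leave-one-out meetings by more than $2\Delta$.

A mediator, who takes the sender's report and makes private recommendations, can imitate any structure. In adoption problems, meetings nearly reach this bound.

\begin{corollary}[Within One Adopter of a Mediator]
\label{cor:med}
Suppose receiver $i$ earns $V_i(s)$ from adopting and zero otherwise, with $\min_sV_i(s)\le0$, and the sender's payoff is the number of adopters. If her best mediated payoff is $M\ge2$, she earns $\lfloor M\rfloor$ in an equilibrium under leave-one-out meetings.
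\end{corollary}
\begin{proof}See Appendix~\ref{pf:med}.\end{proof}

\section{When Are Overlapping Meetings Strictly Better}
\label{sec:strict}

We return to voting and let the trembles vanish. Fix a test with finitely many signals, each of positive probability and with $U(s)\ne c$. Assume $\cS^+:=\{s:U(s)>c\}$ is nonempty, and write $\E^+$ for expectation conditional on $\cS^+$. Agent $i$ is an \emph{opponent} if $\E^+[V_i]<0$.

\begin{definition}[Passing]
The project \emph{passes} under $\cH$ if, for all small $\epsilon$, there are equilibria in which the principal proposes exactly on $\cS^+$ and whose launch probability tends to one as $\epsilon\to0$.
\end{definition}

When the project passes, the principal's limit payoff is what she would earn from the test if she could dictate the decision.

\subsection{Two Supporters Are Enough}

\begin{theorem}[Collapse of the Quota]
\label{thm:two}
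Let $2\le k\le n-1$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item at every $s\in\cS^+$, at least two opponents have $V_i(s)\ge0$; and
\item for every agent $i$, there is a signal $s_i\in\cS^+$ at which the set $K_i:=\{j:V_j(s_i)>0\}$ contains $i$ and has exactly $k$ members.
\end{enumerate}
Then the project passes under every $k$-linked structure, with launch probability at least $p_k$.
\end{theorem}
\begin{proof}See Appendix~\ref{pf:two}.\end{proof}

The quota enters the assumptions only through (ii), and the signals in (ii) may be arbitrarily unlikely.

\subsubsection{Proof Sketch of Theorem~\ref{thm:two}}

The plan has two kinds of profiles. In a \emph{rare} profile, the $k$ members of some $K_i$ are told to accept, and each of them is almost certain to be pivotal. In a \emph{routine} profile, $k-1$ agents are told to accept, two opponents are told to accept with probability close to one, and the rest are told to reject. The two opponents are selected so that each is indifferent given his selection. Their acceptance probability is set so that both kinds of profile launch the project with probability exactly $p_k$.

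A routine profile nearly always has one vote to spare. An agent who is told to accept knows that he probably loses from the project. But if his vote matters, the profile is almost certainly a rare one, and then he gains. So he accepts. This reasoning needs privacy, since he must not know the kind of profile. It also needs certification, since the principal would otherwise tell everyone to accept.

\subsubsection{A Numerical Example}

\begin{example}
\label{ex}
Let $6\le k\le n-1$, $c\in(0,1)$ and $\delta\in(0,1/5]$. Winners get $1$ from the project and all other agents get $-1$. With probability $1/2$, $u=-1$ and there are no winners. With probability $(1-\delta)/2$, $u=1$ and the winners are a uniformly random pair. With probability $\delta/2$, $u=1$ and the winners are a uniformly random set of $k$ agents.
\end{example}

Take the test that reveals $u$ and the winners. Given $u=1$, an agent wins with probability at most $2/7+\delta<1/2$, so everyone is an opponent. By Theorem~\ref{thm:two}, the principal's payoff under any $k$-linked structure tends to her first best, $(1-c)/2$.

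Now take public messaging, any test, and $\epsilon$ so small that $p_{k-1}<c$. After almost every proposal, at least $k$ agents have $x_i>0$. Each of them knows his pivot probability, so he must win with posterior probability at least $1/2$. Counting expected winners gives
\[
\frac k2\,\Pr(P=1)\le2\Pr(P=1)+(k-2)\frac\delta2 .
\]
Hence $\Pr(P=1)\le\delta(k-2)/(k-4)\le2\delta$, and the principal earns at most $2\delta(1-c)$. Private messaging does no better, because each of its outcomes is implementable publicly \citep[Theorem~1]{DLX}. The ratio between the payoffs is unbounded as $\delta\to0$. For instance, with $100$ members and a quota of $99$, meetings between neighbors around the table pass a project that nearly always harms $98$ of them.

\subsection{What the Committee Can Still Block}

\begin{proposition}[Limits of All Structures]
\label{prop:limits}
Suppose the project passes under some meeting structure.
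\begin{enumerate}[label=(\alph*)]
\item One can draw an agent $I$, given $s$, so that $\E^+[V_i\one\{I=i\}]\ge0$ for all $i$.
\item If $k\ge2$, one can draw a set $T$ of at least two agents, given $s$, so that $\E^+[V_i\one\{i\in T\}]\ge0$ for all $i$.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix~\ref{pf:limits}.\end{proof}

Summing (a) over agents shows that opponents with identical payoffs never let the project pass. Some conflict among the agents is thus needed. Part (b) shows that ``two'' cannot be replaced by ``one'' in Theorem~\ref{thm:two}. In Example~\ref{ex}, replace the winning pair by a single winner and let the other agents get $-2$. Then $\E^+[\sum_{i\in T}V_i]\le-(1-\delta)+k\delta$, which is negative for small $\delta$.

\begin{theorem}[Strict Dominance of Overlapping Meetings]
\label{thm:strict}
Given $n\ge 3$ and $k$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
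\item For some payoffs, prior, cost and test, the project passes under some meeting structure but not under public messaging.
\item $1<k<n$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{pf:strict}.\end{proof}

At the two extreme quotas, the probability of launch or of failure is a product over agents. Since this product is constant in equilibrium, an agent's own recommendation determines his pivot probability, and being pivotal tells him nothing more.

\section{Summary}

The trade-off between flexibility and credibility comes from comparing only public and private messages. With overlapping meetings, a speaker without commitment can keep every recommendation private and still be confined to a fixed set of profiles. When deceiving two listeners does not pay, obedience and credibility describe everything that one round of her talk can achieve.

For committee design, the results show that a high quota may offer little protection if the chair controls who meets with whom. The conclusions rest on two features of the model. The principal mixes among messages when she is exactly indifferent, as she does in informative public equilibria. And the agents do not compare notes before voting.

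\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:nec}}
\label{pf:nec}

Let $x(m)$ be the profile of intended votes after the message profile $m$, and let $p:=\sup_m\Phi(x(m))$. Proposing and sending $m$ yields $U\Phi(x(m))-c$. If this is optimal, then $U>0$, $\Phi(x(m))=p$ and $pU\ge c$. If not proposing is optimal, then $pU\le c$. So the plan $(P,x(m))$ is credible.

Agent $i$'s expected gain given his view is nonnegative when $x_i>0$ and nonpositive when $x_i<1$. Since $x_i$ is a function of the view, iterated expectations give obedience. \qed

\medskip
We record a consequence of obedience. For every bounded measurable $h\ge0$ with $h(0)=0$,
\begin{equation}
\label{eq:ob}
\E[V_i\Lambda_i(x)h(x_i)\mid P=1]\ge0 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:cert}}
\label{pf:cert}

Fix a prime $b>n$, and let $\F$ be the field of integers modulo $b$. The agents' indices are distinct nonzero elements of $\F$.

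\medskip\noindent\underline{\emph{Step 1: Quadratic equations for $W$.}}

Read a sequence in $\F^{\mathbb N}$ as the base-$b$ expansion of a number in $[0,1]$. Let $\widetilde W$ be the set of arrays $(z_{il})_{i\le n,\,l\ge1}$ whose rows represent a point of $W$. This set is closed. Let $L_D$ be the finite set of truncations of its elements to $l\le D$. For each $D\ge1$, introduce variables $z_w$, $w\in L_D$, and the equations
\[
z_wz_{w'}=0\ \ (w\ne w'),\qquad\sum_{w\in L_D}z_w=1,\qquad z_{il}=\sum_{w\in L_D}w_{il}z_w\ \ (i\le n,\ l\le D).
\]
They say that exactly one $z_w$ is nonzero, that it equals one, and that the array begins with this $w$. Since $\widetilde W$ is closed, an array extends to a solution of all the equations if and only if it lies in $\widetilde W$, and the extension is unique.

We thus have countably many variables $z_\alpha$ and countably many equations $Q(z)=0$. Each equation has degree at most two and involves finitely many variables. Say that agent $i$ \emph{owns} the variables $z_{il}$.

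\medskip\noindent\underline{\emph{Step 2: Messages and decoding.}}

The message in the meeting without $j$ lists an element $\xi^j_\alpha\in\F$ for each variable not owned by $j$, and an element $\rho^j_Q\in\F$ for each equation. Set $\xi_\alpha^j:=0$ if $j$ owns $z_\alpha$. Every message profile defines polynomials of degree at most one,
\[
Z_\alpha(\zeta):=\sum_{j=1}^n\xi^j_\alpha\,(1-\zeta/j),\qquad R_Q(\zeta):=\sum_{j=1}^n\rho^j_Q\,(1-\zeta/j).
\]
The $i$th term vanishes at $\zeta=i$, so agent $i$ can compute every $Z_\alpha(i)$ and $R_Q(i)$. He can also compute $Z_\alpha(0)$ for the variables he owns. He checks whether
\begin{equation}
\label{eq:check}
Q(Z(i))=i\,R_Q(i)\qquad\text{for all }Q .
\end{equation}
If so, $d_i$ is the number with digits $(Z_{il}(0))_{l\ge1}$. Otherwise $d_i=\bot$.

Suppose three agents pass the check. For each $Q$, the polynomial $Q(Z(\zeta))-\zeta R_Q(\zeta)$ has degree at most two and three roots, so it is zero. Hence all agents pass. Evaluating at $\zeta=0$ shows that $Z(0)$ solves all the equations, so $d\in W$. This proves (iii).

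\medskip\noindent\underline{\emph{Step 3: The rule $\kappa$.}}

Given $x\in W$, take the lexicographically least expansion of each $x_i$ and extend the array to a solution $z$. Independently for each $\alpha$, draw the announced elements $\xi_\alpha^j$ uniformly subject to $\sum_j\xi^j_\alpha=z_\alpha$. Then $Q(Z(0))=0$, so $Q(Z(\zeta))/\zeta$ is a polynomial of degree at most one. Independently for each $Q$, draw $\rho_Q\in\F^n$ uniformly subject to
\begin{equation}
\label{eq:rho}
R_Q(\zeta)=Q(Z(\zeta))/\zeta .
\end{equation}
The polynomials $1-\zeta/j$ span all polynomials of degree at most one, so the solutions of \eqref{eq:rho} form an affine space of dimension $n-2$. Every agent passes \eqref{eq:check} and decodes $x_i$. This proves (i).

\medskip\noindent\underline{\emph{Step 4: Privacy.}}

Fix $i$. If he does not own $z_\alpha$, he misses the summand $\xi_\alpha^i$, and the summands he hears are independent and uniform. If he owns $z_\alpha$, their distribution depends only on a digit of $x_i$.

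Now condition on all of $\xi$. Deleting the coordinate $\rho_Q^i$ is injective on the solutions of \eqref{eq:rho}, because these solutions all have the same sum $R_Q(0)$. The image lies in the hyperplane of $\F^{n-1}$ given by
\[
\sum_{j\ne i}\rho_Q^j\,(1-i/j)=Q(Z(i))/i .
\]
This hyperplane also has dimension $n-2$. So the part of $\rho_Q$ that $i$ hears is uniform on it, independently across $Q$. The hyperplane depends only on the summands that he hears. This proves (ii).

\medskip\noindent\underline{\emph{Step 5: Finite $W$.}}

Take $b>\max\{n,|W|\}$, code the values of each coordinate of $W$ injectively by a single digit, and use only $D=1$. Let $d_i=\bot$ also when $i$'s digit codes no such value. The arguments above are unchanged. By Step 4, agent $i$'s view under $\kappa(x)$ is uniform on all views with $d_i=x_i$. \qed

\subsection{Proof of Lemma~\ref{lem:pairs}}
\label{pf:pairs}

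Fix an equilibrium under $\cH$. The principal proposes and draws $m$ as before. She gives each pair $\{i,j\}$ a copy of $m_H$ for every $H\in\cH$ containing both agents. If $\{i\}\in\cH$, she writes $m_{\{i\}}$ as the bitwise sum modulo two of two individually uniform strings, and announces them in two fixed pairs containing $i$.

Call an agent \emph{content} if, for each $H$, all his copies of $m_H$ agree. A content agent follows his original strategy, and any other agent rejects. On path, each view is the original view plus independent noise, so the agents' incentives are unchanged.

Take any profile of pairwise messages. Two content members of $H$ hold the same version of $m_H$, because they hear a common copy. Hence a single profile $m$ agrees with the views of all content agents. The intended votes are then at most $x(m)$ in every coordinate. The highest attainable launch probability has not risen, so the principal has no profitable deviation. \qed

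\subsection{Proof of Theorem~\ref{thm:main}}
\label{pf:main}

\begin{lemma}
\label{lem:impl}
Let a plan be obedient and credible at level $p$. Suppose there are voting strategies and a Borel rule $\kappa$ on $\{x:\Phi(x)=p\}$ such that the intended votes under $\kappa(x)$ are $x$, the distribution of each agent $i$'s view depends only on $x_i$, and no message profile gives a launch probability above $p$. Then the plan's outcome is implementable.
\end{lemma}
\begin{proof}
Let the principal draw $(P,x)$ from the plan and, if $P=1$, draw messages from $\kappa(x)$. Her best available payoff is $\max\{0,pU-c\}$, and by credibility she attains it. Given $P=1$ and $x_i$, agent $i$'s view is independent of $(s,x)$, and the view determines $x_i$. His expected gain given his view is therefore $\E[V_i\Lambda_i(x)\mid x_i,P=1]$. By obedience his vote is optimal almost surely. At the remaining views, assign a belief that makes his vote optimal.
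\end{proof}

Lemma~\ref{lem:nec} gives (a)$\Rightarrow$(b), Lemma~\ref{lem:pairs} gives (c)$\Rightarrow$(d), and (d)$\Rightarrow$(a) is immediate. For (b)$\Rightarrow$(c), apply Proposition~\ref{prop:cert} to the compact set $W=\{x:\Phi(x)=p\}$. Let agent $i$ accept with intended probability $d_i$, and reject if $d_i=\bot$. By (iii), any message profile gives a launch probability that is either $p$ or at most $p_2\le p$. Lemma~\ref{lem:impl} applies.

Finally, let $k\ge3$ and $n\epsilon\sup u\le2c$. With two supporters, a launch requires another agent to tremble, so $p_2\le n\epsilon/2\le c/\sup u$. Each of (a)--(d) implies that the outcome comes from a credible plan, whose level satisfies $p\ge c/\sup u$. So $p\ge p_2$. \qed

\subsection{Proof of Theorem~\ref{thm:linked}}
\label{pf:linked}

\noindent\underline{\emph{Proof of Sufficiency.}}

Let $\cH$ be $k$-linked. Every set $B$ with $|B|\ge k$ is then linked without each $i\notin B$, since any two of its members lie in a common $k$-subset. By Lemma~\ref{lem:nec}, it suffices to implement an obedient plan that is credible at a level $p\ge p_k$. We verify the hypotheses of Lemma~\ref{lem:impl}. The deliveries and checks below use independent randomness given $x$.

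\medskip\noindent\emph{Step 1: Delivery.}
The principal splits a fixed binary expansion of $x_i$ into uniform summands modulo two, one for each meeting that $i$ attends. Any $j\ne i$ misses one of these meetings, because some $k$-set contains $i$ but not $j$, and that set is linked without $j$. So $j$ hears only uniform noise. After any messages, agent $i$ adds his summands and obtains some $x_i\in[0,1]$.

\medskip\noindent\emph{Step 2: Checks.}
A \emph{forbidden box} is a set $T\subseteq[n]$ with rationals $\beta_a\in(0,1]$, $a\in T$, such that $\Phi(\beta,0_{-T})>p$. There are countably many, and each has $|T|\ge k+1\ge3$. An agent $a\in T$ is \emph{flagged} in the box if $x_a\ge\beta_a$.

For each box, take a set $\Omega$ of $2|T|+2$ tokens, and add subsets of $\Omega$ by symmetric difference. Form a multigraph on $T$ with one edge for each meeting $H$ and each pair of agents in $H\cap T$. It is connected, since any two members of $T$ lie in $T\setminus\{i\}$ for some third member $i$. The principal labels each edge with a subset of $\Omega$ and announces the label in that edge's meeting.

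Let $D_a$ be the sum of the labels on the edges at $a$, with $\Omega$ added for one designated member of $T$. Each label is counted twice, so every labeling satisfies
\begin{equation}
\label{eq:tokens}
\sum_{a\in T}D_a=\Omega .
\end{equation}
Agent $a$ accepts with intended probability $x_a$ if $|D_a|=2$ in every box in which he is flagged. Otherwise he rejects.

Suppose some message profile yields intended votes $y$ with $\Phi(y)>p$. By continuity, there is a forbidden box with $T=\{a:y_a>0\}$ and $\beta_a\le y_a$ on $T$. All members of $T$ are flagged in it and have $|D_a|=2$. Their sets cover at most $2|T|$ tokens, which contradicts \eqref{eq:tokens}.

\medskip\noindent\emph{Step 3: Labels on path.}
If $\Phi(x)=p$, every box has an unflagged member $j$. We construct sets satisfying \eqref{eq:tokens}, of size two for flagged agents and four for unflagged agents. Start with a partition of $\Omega$ in which $j$ has four tokens and everyone else has two. For each other unflagged agent $a$ in turn, choose one token in $D_j\setminus D_a$ and one outside $D_j\cup D_a$. The latter exists because $|\Omega|\ge8$. Add this pair of tokens to both $D_j$ and $D_a$. This preserves \eqref{eq:tokens} and $|D_j|=4$, and makes $|D_a|=4$.

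Apply a uniformly random permutation of $\Omega$. Each $D_a$ is now uniform among the sets of its size, and that size depends only on $x_a$. Then draw the labels uniformly among those that produce $(D_a)_{a\in T}$.

Such labels exist by the following fact. On a connected multigraph, prescribed vertex sums can be attained if and only if they add up to zero, and the number of labelings attaining them is then always the same. To see this, label the edges outside a spanning tree freely and solve from the leaves inward.

\medskip\noindent\emph{Step 4: Privacy.}
Fix a box and any agent $i\in[n]$. The edges whose labels $i$ does not hear lie within $T\setminus\{i\}$ and connect that set. Fix $(D_a)_{a\in T}$ and any labeling of the edges he hears, consistent with $D_i$ if $i\in T$. By \eqref{eq:tokens}, the vertex sums still required on $T\setminus\{i\}$ add up to zero. So all such labelings have the same number of completions. The labels that $i$ hears are thus uniform, subject only to $D_i$ if $i\in T$. Their distribution depends only on $x_i$, and Lemma~\ref{lem:impl} applies.

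\medskip\noindent\underline{\emph{Proof of Necessity.}}

Suppose a $k$-set $B$ is not linked without some $i\notin B$. Split $B$ into nonempty sets $B_1$ and $B_2$ such that $i$ attends every meeting that intersects both. Pick $j_1\in B_1$ and $j_2\in B_2$. Let $c<p_k$, and let the test reveal which of three equally likely intervals contains the state. Payoffs on these intervals are as follows.
\begin{equation}
\label{eq:table}
\begin{array}{c|cccccc}
 & \text{principal} & i & j_1 & j_2 & B\setminus\{j_1,j_2\} & \text{others}\\\hline
s_1 & 1 & 1 & 0 & -1 & 1 & -1\\
s_2 & 1 & -1 & -1 & 0 & 1 & -1\\
s_0 & -1 & -1 & 1 & 1 & -1 & 1
\end{array}
\end{equation}
Let $C_1:=\{i\}\cup(B\setminus\{j_2\})$ and $C_2:=\{i\}\cup(B\setminus\{j_1\})$. Consider the plan that proposes at $s_1$ and $s_2$, and recommends $\one_{C_l}$ at $s_l$. It is obedient, and credible at level $p_k\ge p_2$. Its outcome is implementable by Theorem~\ref{thm:main}.

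Suppose $\cH$ implements this outcome. Agents outside $B\cup\{i\}$ reject almost surely. By \eqref{eq:ob}, $x_{j_2}=0$ almost surely given $s_1$, and $x_{j_1}=0$ almost surely given $s_2$. So $x\le\one_{C_l}$ given $s_l$, and $\Phi(x)=p_k$ forces $x=\one_{C_l}$.

Agent $i$ thus always accepts, and his pivot probability is constant. His posterior on $s_1$ must be at least $1/2$ almost surely. Its mean is $1/2$, so it equals $1/2$, and his view has the same distribution under $s_1$ and $s_2$. Hence there are message profiles $m^1$ and $m^2$ that give him the same view and satisfy $x(m^l)=\one_{C_l}$.

Let the principal use $m^1$ in the meetings that intersect $B_1$ and $m^2$ in all others. The two profiles agree on every meeting that $i$ attends, and so on every meeting that intersects both $B_1$ and $B_2$. Members of $B_l$ therefore see their views from $m^l$, and $i$'s view is unchanged. All $k+1$ members of $B\cup\{i\}$ accept. The launch probability is at least $p_{k+1}>p_k$, so this deviation is profitable. \qed

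\subsection{Proof of Theorem~\ref{thm:games}}
\label{pf:games}

In any equilibrium, obedience follows from iterated expectations. Credibility holds because every type can send every message profile that is used.

For the converse, label each receiver's recommendations by distinct points of $[0,1]$ and apply the finite case of Proposition~\ref{prop:cert} to $W$. Add to each meeting one message, \emph{stop}, on which all who attend decode $\bot$. Property (iii) still holds. Receiver $i$ plays $d_i$, or $x_i^0$ if $d_i=\bot$. The sender draws $x$ from the plan and messages from $\kappa(x)$.

Any message profile induces either a point of $W$ or a profile that differs from $x^0$ in at most two coordinates. So type $s$ cannot exceed $\bar U(s)$, which she obtains. Every view with $d_i\ne\bot$ is on path, and there $d_i$ is optimal by (ii) and obedience. Every view with $d_i=\bot$ is off path. There, let receiver $i$ hold the belief about $s$ that supports $x_i^0$, and let him believe that \emph{stop} was announced in the meeting he missed. He then expects $x^0_{-i}$, so $x_i^0$ is optimal.

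Suppose the supporting beliefs all equal $\mu$. Let type $s$ send each profile that she does not use with probability $\nu^{1+g}(\mu(s)+\nu)/\Pr(s)$, where $g$ is the number of messages other than \emph{stop}. As $\nu\to0$, the induced beliefs converge to those above. So the equilibrium is sequential. \qed

\subsection{Proof of Corollary~\ref{cor:med}}
\label{pf:med}

By the revelation principle \citep{Myerson}, any mediated equilibrium outcome can be obtained with truthful reports and obeyed recommendations. Let $y_i(s)$ be the probability that $i$ is told to adopt. Obedience is $\E[V_iy_i]\ge0\ge\E[V_i(1-y_i)]$, and truth-telling says that $\sum_iy_i(s)$ does not depend on $s$. These constraints are linear.

Pure best replies to the prior satisfy them with an integer total, which is at most $M$ and hence at most $\lfloor M\rfloor$. Mixing with the optimum gives a solution with total $\lfloor M\rfloor$. The polytope $\{y\in[0,1]^n:\sum_iy_i=\lfloor M\rfloor\}$ has integral vertices, so each $y(s)$ is the mean of a random profile with exactly $\lfloor M\rfloor$ adopters. This plan is obedient and credible. Universal rejection is a fallback, and it deters the sender because $\lfloor M\rfloor\ge2$. Theorem~\ref{thm:games} applies. \qed

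\subsection{Proof of Theorem~\ref{thm:two}}
\label{pf:two}

Let $O$ be the set of opponents. If at least $k$ agents lie outside $O$, the project passes by babbling, with exactly those agents accepting. So assume $|O|\ge n-k+1$.

Let $\mu$ be the distribution of $s$ given $\cS^+$. For each $i$, set aside a mass $\delta>0$ of the signal $s_i$, and let $\mu'$ be the remaining measure. Choose $\delta$, independently of $\epsilon$, so small that $\mu'\ge0$ and $\sum_s\mu'(s)V_j(s)<0$ for all $j\in O$.

\medskip\noindent\underline{\emph{Step 1: An indifferent pair.}}

We claim that a pair $T\subseteq O$ can be drawn, given $s$, so that
\[
z_j:=\sum_s\mu'(s)V_j(s)\Pr(j\in T\mid s)=0\qquad\text{for all }j\in O .
\]
The attainable vectors $z$ form a compact convex set. If it omits $0$, there is $\lambda\in\mathbb R^O$ with $\lambda\cdot z>0$ throughout the set. Let $j^*$ maximize $\lambda_j$. For $j\ne j^*$, the constant pair $\{j^*,j\}$ makes $z_{j^*}$ and $z_j$ negative and all other coordinates zero. Hence $\lambda_j<0$.

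If $\lambda_{j^*}<0$, use (i) to select at each signal two opponents with $V_j(s)\ge0$. Then $z\ge0$. If $\lambda_{j^*}\ge0$, select $j^*$ and another opponent with $V_j(s)\ge0$. Then $z_{j^*}<0$ and the other coordinates are nonnegative. In both cases $\lambda\cdot z\le0$, a contradiction.

\medskip\noindent\underline{\emph{Step 2: The plan.}}

Consider a profile with $k-1$ ones, $n-k-1$ zeros, and two coordinates equal to $y$. As $y$ goes from $0$ to $1$, its launch probability rises from $p_{k-1}$ to $p_{k+1}$. Let $y_\epsilon\in(0,1)$ be the value at which it equals $p_k$. As $\epsilon\to0$, this launch probability converges to $1-(1-y)^2$ uniformly in $y$, while $p_k\to1$. So $y_\epsilon\to1$.

The principal proposes exactly on $\cS^+$. On the mass set aside for $i$, she recommends the rare profile $\one_{K_i}$. On $\mu'$, she recommends a routine profile: $y_\epsilon$ to the pair $T$, zero to a uniformly random set of $n-k-1$ members of $O\setminus T$, and one to the remaining $k-1$ agents. For small $\epsilon$, this plan is credible at level $p_k$.

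\medskip\noindent\underline{\emph{Step 3: Obedience.}}

Within each kind of profile, an agent's pivot probability depends only on his recommendation.

The recommendation $y_\epsilon$ occurs only in routine profiles. Agent $j$'s gain from accepting is proportional to $z_j=0$.

The recommendation $0$ occurs in a rare profile only when $V_j\le0$. In routine profiles it goes only to opponents, with a fixed probability given $j\notin T$. Its contribution there is a nonnegative multiple of $\sum_s\mu'(s)V_j(s)-z_j<0$. So rejecting is optimal.

Finally, take the recommendation $1$. In a rare profile, $V_j>0$ and the pivot probability tends to one. In a routine profile, $k$ other agents accept with probability tending to one, so the pivot probability tends to zero. Therefore
\[
\E^+[V_j\Lambda_j(x)\one\{x_j=1\}]\ge\delta V_j(s_j)-o(1),
\]
which is positive for small $\epsilon$.

The plan is obedient, and $p_k\ge p_2$. Theorems~\ref{thm:main} and~\ref{thm:linked} complete the proof. \qed

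\subsection{Proof of Proposition~\ref{prop:limits}}
\label{pf:limits}

Take the plans induced by the equilibria as $\epsilon\to0$, with failure probabilities $q=1-p\to0$. Fix $x$ with $\Phi(x)=p$. All error terms below are uniform over such $x$.

Let $f_i:=1-\hat x_i$ and $r:=n-k+1$. Let $R$ be the random set of agents who reject, so $q=\Pr(|R|\ge r)$. The product of any $r$ of the $f_i$ is at most $q$. Among any $r+1$ of them, the smallest is thus at most $q^{1/r}$, and the product is at most $q^{1+1/r}$. A union bound gives $\Pr(|R|=r)=(1-o(1))q$. Define
\[
w_i:=\frac{f_i\Lambda_i(x)}{q}=\frac{\Pr(i\in R,\ |R|=r)}{q}\le1 .
\]

\noindent\underline{\emph{Part (a).}}

Let $\ell_i:=\log\big((1-\epsilon/2)/f_i\big)/\log(1/q)$. This is a nonnegative function of $x_i$ that vanishes at $x_i=0$. For a set $A$ of $r$ agents, let $y_A:=q^{-1}\prod_{i\in A}f_i\in(0,1]$. Then $\Pr(R=A)/q\le y_A$ and
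\[
\sum_{i\in A}\ell_i=1+\frac{\log(1/y_A)+r\log(1-\epsilon/2)}{\log(1/q)} .
\]
Since $y_A\log(1/y_A)\le1$, it follows that
\[
\sum_iw_i\ell_i=\sum_{|A|=r}\frac{\Pr(R=A)}q\sum_{i\in A}\ell_i=1+o(1).
\]
By \eqref{eq:ob}, $\E^+[V_iw_i\ell_i]\ge0$. Along a subsequence, the finitely many numbers $\E[w_i\ell_i\mid s]$ converge. For each $s\in\cS^+$ the limits form a probability vector, from which we draw $I$.

\medskip\noindent\underline{\emph{Part (b).}}

Let $J:=\{i:x_i>0\}$ and
\[
a_i:=\one\{i\in J\}\,\Lambda_i(x)\max\{1,f_i/q\}\in[0,1].
\]
By \eqref{eq:ob}, $\E^+[V_ia_i]\ge0$. Since $p_{k-1}\to0$, we have $|J|\ge k$ for small $\epsilon$.

If $|J|\ge k+1$, every set of $r$ agents contains two members of $J$. Hence $\sum_ia_i\ge\sum_{i\in J}w_i\ge2-o(1)$. If $|J|=k$, then $f_j(1-\epsilon/2)^{n-k}\le q$ for every $j\in J$. So $\Lambda_i(x)=1-o(1)$ on $J$, and $\sum_ia_i\ge k-o(1)\ge2-o(1)$.

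Along a subsequence, $\E[a\mid s]$ therefore converges to a point of $\{a\in[0,1]^n:\sum_ia_i\ge2\}$. The vertices of this polytope are indicators of sets with at least two members, which gives $T$. \qed

\subsection{Proof of Theorem~\ref{thm:strict}}
\label{pf:strict}

\noindent\underline{\emph{Case $1<k<n$.}}

Use the payoffs \eqref{eq:table} with $c=1/2$, any $k$-set $B$, distinct $j_1,j_2\in B$, and $i\notin B$. By the plan given there and Theorem~\ref{thm:main}, the project passes under pairwise meetings.

Under public messaging, take an equilibrium that proposes at $s_1$ and $s_2$. As before, almost surely agents outside $B\cup\{i\}$ reject, $x_{j_1}=0$ given $s_2$, and $x_{j_2}=0$ given $s_1$. A public message with $x_{j_2}>0$ thus reveals $s_2$, and then $i$ rejects. So at most $k-1$ agents have a positive intended vote given $s_2$. The launch probability is at most $p_{k-1}$, which tends to zero.

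\medskip\noindent\underline{\emph{Case $k=n$.}}

Suppose the project passes under some structure. Here $p=\prod_j\hat x_j$, so $\Lambda_i(x)=p/\hat x_i$. For small $\epsilon$ we have $\hat x_i\ge p>\epsilon/2$, and hence $x_i>0$. Taking $h(x_i)=\hat x_i\one\{x_i>0\}$ in \eqref{eq:ob} gives $\E^+[V_i]\ge0$ for all $i$. So the project passes by babbling.

\medskip\noindent\underline{\emph{Case $k=1$.}}

Suppose the project passes under some structure. If some agent is not an opponent, it passes by babbling. Otherwise we use the securability argument of \citet{LR}.

Let $\mu$ be the distribution of $s$ given $\cS^+$, and let $g(\nu):=\max_j\E_\nu[V_j]$, so that $g(\mu)<0$. Take $I$ from Proposition~\ref{prop:limits}(a). For each $i$ with $\pi_i:=\Pr(I=i\mid\cS^+)>0$, the posterior $\mu_i$ given $I=i$ satisfies $g(\mu_i)\ge0$. Choose $\alpha_i\in(0,1]$ so that $\mu_i':=\mu+\alpha_i(\mu_i-\mu)$ satisfies $g(\mu_i')=0$.

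With weights proportional to $\pi_i/\alpha_i$, the beliefs $\mu_i'$ average to $\mu$. Some public messaging strategy therefore induces them. At each of these beliefs, let one indifferent agent accept and all others reject, which is optimal for everyone. After any other message, let all agents reject. Every message in use gives launch probability $p_1$, and no message gives more. For small $\epsilon$ this is an equilibrium that proposes exactly on $\cS^+$, and $p_1\to1$. \qed

\end{document}
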